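\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\Pos}{\mathcal P}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{On Differentials, Transfers, and the Splitting of Goodwillie Towers}
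\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We determine which differentials govern the splitting of the Goodwillie tower of a functor into
modules over a commutative $S$-algebra $A$. McCarthy and Minasian stated that a section of the first
differential is enough. We show that this is true for all functors exactly when $A$ is rational. In
general, the tower splits if and only if it has symmetric sections for the differentials of order $1$
and of the orders $p^k$, where $p$ runs over the primes not invertible in $A$. No order can be
omitted, and we find the exact list for functors of each degree. For functors on semiadditive
categories, such as triples on spectra, the exact list depends on the chromatic height of $A$. We also
find the optimal annihilator of the $k$-invariants when only the differentials up to a given order have
sections.

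\vspace{10pt}
\noindent
MSC: 55P65, 55P43, 18F50
\end{abstract}

\section{Introduction}

By a classical theorem of Leray, a connected commutative Hopf algebra over a field of characteristic
zero is freely generated by any section of the projection onto its indecomposables. Here a single first
order datum splits an entire filtration. McCarthy and Minasian~\cite{MM} interpreted this theorem, and
that of Hochschild, Kostant and Rosenberg, as statements about Goodwillie towers. They then asked what
first order datum splits the tower of an arbitrary functor.

Throughout, $A$ is a nonzero commutative $S$-algebra, $\M_A$ is the $\infty$-category of $A$-modules,
and $\C$ is a pointed $\infty$-category with finite coproducts. A functor $F:\C\to\M_A$ has a tower
$\{P_nF\}$ with layers $D_nF$. We say that the tower \emph{splits} if it is naturally equivalent to the
tower of projections between the products $\prod_{m\le n}D_mF$. The limit $P_\infty F$ is then
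generalized homogeneous in the sense of~\cite{MM}. Theorems 1.2 and 3.1 of~\cite{MM} assert that, on the
finite coproducts of a fixed object, splitting is equivalent to the existence of a section of the map
$$F(X\vee Y)\longrightarrow \nabla F(X;Y)=D_1^XF(X\vee Y)$$
to the differential of $F$.

The argument given there iterates the section in $n$ variables and passes to homotopy orbits under
$\Sigma_n$. However, the iterate depends on an ordering of the variables, and it need not be equivariant.
We will see that the assertion is in fact false for every $A$ which is not rational. The remedy resembles
the one for differential operators in characteristic $p$, where $d/dx$ has to be supplemented by its
divided powers of order $p,p^2,\dots$.

\begin{definition}\label{def:section}
For $r\ge1$, the \emph{differential of order $r$} of $F$ is
$$\nabla^rF(X_1,\dots,X_r;Y)=D_1^{X_1}\cdots D_1^{X_r}F(X_1\vee\dots\vee X_r\vee Y).$$
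An \emph{$r$-section} of $F$ is a natural, $\Sigma_r$-equivariant section of the derivative map
$$\rho_r:F(X_1\vee\dots\vee X_r\vee Y)\longrightarrow\nabla^rF(X_1,\dots,X_r;Y).$$
An $r$-section of the \emph{tower} of $F$ is an $r$-section of the functor $P_\bullet F$ from $\C$ to
towers of $A$-modules.
\end{definition}

Thus the hypothesis of~\cite{MM} is a $1$-section. An $r$-section of $F$ induces one of its tower, and
for $F$ of finite degree either exists if the other does. Using the tower lets us dispense with
convergence hypotheses. In the theorems below $2\le d\le\infty$, and degree at most $\infty$ is no
restriction.

\begin{theorem}\label{th:main}
Let $F:\C\to\M_A$ have degree at most $d$. The tower of $F$ splits if and only if it has a $q$-section
for each of the following orders:
\begin{enumerate}
\item[(a)] $q=1$;
\item[(b)] $q=p^k$, where $k\ge1$, the prime $p$ is not a unit in $\pi_0A$, and $2p^k\le d$.
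\end{enumerate}
For each $q$ on this list there is a functor of degree $2q$ on finite pointed sets which has an
$r$-section for every $r\neq q$, and whose tower does not split even after evaluation at $S^0$.
\end{theorem}

So the list is the unique minimal set of orders that detects splitting. For rational $A$ we recover the
criterion of~\cite{MM}. If $A$ is $p$-local and not rational, that criterion is valid in degrees below
$2p$ and fails in degree $2p$.

Fewer sections may be needed when $\C$ is semiadditive, meaning that its finite coproducts are also
products. This case includes the triples on $\M_A$. Let $K(n)$ be Morava $K$-theory at $p$, with
$K(\infty)=H\mathbb F_p$, and put
$$\hgt_p(A)=\sup\{\,n : 1\le n\le\infty,\ K(n)_*A\ne0\,\},$$
with $\hgt_p(A)=0$ if there is no such $n$.

\begin{theorem}\label{th:stable}
Let $\C$ be semiadditive and let $F:\C\to\M_A$ have degree at most $d$. The tower of $F$ splits if and
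only if it has a $q$-section for each of the following orders:
\begin{enumerate}
\item[(a)] $q=1$, provided that some prime $p\le d$ is not a unit in $\pi_0A$;
\item[(b)] $q=p^k$, where $k\ge1$, $\hgt_p(A)\ge2$, and $p^{k+1}\le d$.
\end{enumerate}
For each $q$ on this list there is a triple on $\M_A$ of degree at most $d$ which has an $r$-section for
every $r\ne q$, and whose tower does not split.
\end{theorem}

Thus on semiadditive categories the first differential decides splitting exactly when $A$ has height at
most one at every prime. This holds for $KO$ and $KU$. It fails for $S$, $H\mathbb Z$, $H\mathbb F_p$ and
the Lubin--Tate theories of height at least two.

It remains to ask how much the hypothesis of~\cite{MM} does give. The obstruction to lifting
$D_mF\to P_mF$ to $F$ is a $k$-invariant $o_m(F)$, which lies in a module over $A^0(B\Sigma_m)$. Let
$I_r(m)\subset A^0(B\Sigma_m)$ be the sum of the images of the transfers from the Young subgroups
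$\Sigma_{r_1}\times\dots\times\Sigma_{r_k}$ with all $r_i\le r$.

\begin{theorem}\label{th:ann}
Let $r,m\ge1$. If $F$ has an $s$-section for every $s\le r$, then $I_r(m)$ annihilates $o_m(F)$. There is
such a functor on finite pointed sets, of degree at most $2m$, for which the annihilator of $o_m(F)$ is
exactly $I_r(m)$.
\end{theorem}

For example, over $H\mathbb Z$ a $1$-section gives $m!\,o_m(F)=0$, and the order $m!$ occurs.

The closest earlier work, apart from~\cite{MM}, concerns functors on spectra. McCarthy~\cite{Mc} and
Chaoha~\cite{Ch} obtained splitting criteria from dual calculus and Tate cohomology, and Kuhn~\cite{Ku}
proved that all towers of such functors split after $T(n)$-localization. Our Lemma~\ref{lem:orth} is their
argument, and Theorem~\ref{th:stable} relies on Kuhn's vanishing theorem. Arone and Ching~\cite{AC}
classified towers of functors of spaces and spectra by a coalgebra structure on the derivatives, and the
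chromatic behavior of the Tate constructions involved is studied in~\cite{ABHS}. These results describe the
data from which a tower is assembled. Ours identify the least set of differentials which shows that the
assembly is trivial. The principle that transfers from Young subgroups single out prime powers is well
known; see for instance~\cite{St}.

The paper is arranged as follows. Section~\ref{sec:diff} fixes notation and defines the $k$-invariants.
The splitting criteria are proved in Section~\ref{sec:split} for $d=\infty$ and in
Section~\ref{sec:finite} for finite $d$. Section~\ref{sec:examples} shows that they are optimal, and
Section~\ref{sec:ann} completes the proof of Theorem~\ref{th:ann}. In Section~\ref{sec:triples} we pass to
triples, and show in addition that a triple whose tower splits need not come from an operad.
Section~\ref{sec:tate} contains the proof of a technical lemma on Tate constructions.

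\section{Differentials and $k$-Invariants}\label{sec:diff}

We allow the target $\M$ to be any $\infty$-category of diagrams in $\M_A$, so that towers and additional
variables can be absorbed into it. Naturality and equivariance are always homotopy coherent. We write
$\map$ for the $A$-module of natural maps, formed in a large enough universe, and $[n]=\{1,\dots,n\}$.

As in~\cite{MM}, a functor has degree at most $n$ if its cross effect $cr_{n+1}F$ vanishes, and $P_n$ is
the cotriple approximation of~\cite{JM,BJM}. If $\C$ has finite colimits, one may instead read
``$n$-excisive'' for ``of degree at most $n$'' and use Goodwillie's tower~\cite{Go},
\cite[Section 6.1]{HA}. All our proofs apply to both towers. The examples on finite pointed sets are
defined on finite pointed complexes by the same formulas.

Let $\Delta$ denote a diagonal $\C\to\C^n$. For a functor of several variables, let $\Lambda_T$ be its
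linearization $D_1$ in each of the variables indexed by $T$. We use the following standard facts from the
references just cited.

\begin{enumerate}
\item[(F1)] $P_n$ preserves colimits and is left adjoint to the inclusion of the functors of degree at most
$n$. These functors are closed under limits and colimits. In particular $\map(G,H)=0$ if $P_nG=0$ and $H$
has degree at most $n$.
\item[(F2)] If $K$ is a functor of $n$ variables which is reduced in each, then $P_{n-1}(K\Delta)=0$. If $K$
is multilinear, then $K\Delta$ is $n$-homogeneous.
\item[(F3)] The map $cr_nF\to cr_nP_nF$ identifies its target with
$\partial_nF:=\Lambda_{[n]}cr_nF$, and this identification induces
$D_nF\simeq(\partial_nF\,\Delta)_{h\Sigma_n}$.
\item[(F4)] $P_nF$ is built by colimits and finite limits from the functors $F(U\wedge-)$, where $U$ is a
finite pointed set or, for the excisive tower, a finite pointed complex.
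\end{enumerate}

By (F4), $P_n$ commutes with postcomposition by colimit preserving functors. Moreover $P_n$, taken in all
the variables of $\C^k$ jointly, commutes with each $\Lambda_T$, and satisfies
$P_n(F\circ\vee)\simeq(P_nF)\circ\vee$.

Recall that $cr_nF$ is the summand of $F(X_1\vee\dots\vee X_n)$ which is reduced in each variable. The
coproduct is left adjoint to $\Delta$. So for $K$ reduced in each of $n$ variables we have
\begin{equation}\label{eq:adj1}
\map(K\Delta,F)\simeq\map(K,cr_nF).
\end{equation}
If $\C$ is semiadditive, the coproduct is also right adjoint to $\Delta$, and
\begin{equation}\label{eq:adj2}
\map(F,K\Delta)\simeq\map(cr_nF,K).
\end{equation}
For an $n$-homogeneous functor $H=(L\Delta)_{h\Sigma_n}$, multilinearity of $L$ gives
\begin{equation}\label{eq:expand}
H(X_1\vee\dots\vee X_m)\simeq\bigoplus_{\bn}H_{\bn},\qquad
H_{\bn}=L(X_1^{n_1},\dots,X_m^{n_m})_{h(\Sigma_{n_1}\times\dots\times\Sigma_{n_m})}.
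\end{equation}
Here $\bn=(n_1,\dots,n_m)$ runs over the sequences of nonnegative integers with sum $n$, and an exponent
denotes repetition of a variable. The summand $H_{\bn}$ is $n_j$-homogeneous in $X_j$. The cross effect
$cr_mH$ is the sum of the terms with all $n_j>0$.

\begin{definition}
Put $R_mF=\fib(F\to P_mF)$. For $m\ge1$ there is a $\Sigma_m$-equivariant fiber sequence
$cr_mR_mF\to cr_mF\to\partial_mF$. The \emph{$m$-th $k$-invariant} of $F$ is its boundary map
$$o_m(F)\in\pi_0W_m(F)^{h\Sigma_m},\qquad W_m(F)=\map(\partial_mF,\Sigma\,cr_mR_mF).$$
\end{definition}

Thus $o_m(F)$ vanishes on a subgroup $\Gamma\le\Sigma_m$ if and only if $cr_mF\to\partial_mF$ has a
$\Gamma$-equivariant section. By~\eqref{eq:adj1} and (F3), $o_m(F)=0$ if and only if $D_mF\to P_mF$ lifts
to $F$. Define $F^\sharp:\C\to\Fun(\C,\M)$ by $F^\sharp(X)=F(X\vee-)$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
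\item If $o_m(F)=0$ for all $m$, or if $o_m(P_\bullet F)=0$ for all $m$, then the tower of $F$ splits.
\item $F$ has an $r$-section if and only if $o_r(F^\sharp)=0$.
\item A sum of homogeneous functors has vanishing $k$-invariants, and has an $r$-section for every $r$.
\item If $F$ has an $r$-section, then so do $P_nF$, $R_nF$, $P_\bullet F$ and every retract of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The constant term $D_0F=F(*)$ always splits off. Together with the lifts of the other layers, it gives a
map $\bigoplus_mD_mF\to F$ which is an equivalence on every layer, and hence on every $P_n$. For
$P_\bullet F$ the corresponding map is itself an equivalence, since each level has finite degree, and its
source is the split tower.

2. The map $\rho_r$ is the projection onto the summand $cr_rF^\sharp$, followed by
$cr_rF^\sharp\to\partial_rF^\sharp$.

3. Both properties pass to sums. If $H$ is homogeneous, then for each $m$ either $\partial_mH$ or $R_mH$
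vanishes. By~\eqref{eq:expand}, $H^\sharp$ is again a sum of homogeneous functors, so part 2 applies.

4. Apply $P_n$, $R_n$ or $P_\bullet$, in all $r+1$ variables jointly, to $\rho_r$ and its section. By (F4)
this turns $\rho_r$ into the derivative map of the new functor. Finally, a retract of a split epimorphism
is a split epimorphism.
\end{proof}

\section{Sections and Splitting}\label{sec:split}

Necessity in Theorems~\ref{th:main} and~\ref{th:stable} is now clear. If the tower splits, then
$P_\bullet F$ is a sum of homogeneous functors, and so it has sections of all orders. For sufficiency we
keep track of the symmetry that survives when sections are composed.

\begin{lemma}\label{lem:partial}
Suppose that $F$ has an $r$-section, and let $T\subset[m]$ have $r$ elements. Then
$cr_mF\to\Lambda_Tcr_mF$ has a section $\sigma_T$ which is equivariant for the stabilizer of $T$ in
$\Sigma_m$.
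\end{lemma}

\begin{proof}
Evaluate the $r$-section at the variables $X_i$, $i\in T$, and at $Y=\bigvee_{i\notin T}X_i$. Then pass to
the summands which are reduced in all $m$ variables. This last operation is functorial and commutes with
$\Lambda_T$.
\end{proof}

\begin{proposition}\label{prop:young}
Let $m=r_1+\dots+r_k$, and suppose that $F$ has an $r_i$-section for each $i$. Then $o_m(F)$ restricts to
zero on $\Sigma_{r_1}\times\dots\times\Sigma_{r_k}$.
\end{proposition}

\begin{proof}
Let $T_1,\dots,T_k$ be the corresponding blocks of $[m]$, and put $U_i=T_1\cup\dots\cup T_i$, with
$U_0=\emptyset$. Then $\Lambda_{U_{i-1}}(\sigma_{T_i})$ is a section of
$\Lambda_{U_{i-1}}cr_mF\to\Lambda_{U_i}cr_mF$, equivariant for the Young subgroup. The composite of these
$k$ sections is an equivariant section of $cr_mF\to\partial_mF$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let a finite group $\Gamma$ act on an $A$-module $W$, and let $x\in\pi_0W^{h\Gamma}$.
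\begin{enumerate}
\item If $x$ restricts to zero on $\Gamma'\le\Gamma$, then the image of the transfer
$A^0(B\Gamma')\to A^0(B\Gamma)$ annihilates $x$.
\item Suppose that $x$ restricts to zero on some subgroups whose indices have greatest common divisor $g$.
If $g$ acts invertibly on $W$, then $x=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is the formula $\tr(c)\,x=\tr(c\,\res x)$. In part 2, an integral combination of the classes
$\tr(1)$ annihilates $x$ and restricts to $g$ on the trivial group. This class acts on $W$ by an
equivariant self-map whose underlying map is $g$. It therefore acts invertibly on $W^{h\Gamma}$.
\end{proof}

Proposition~\ref{prop:young} and Lemma~\ref{lem:transfer}(1) prove the first assertion of
Theorem~\ref{th:ann}. For the semiadditive case we need a technical lemma, whose proof is postponed to
Section~\ref{sec:tate}.

\begin{lemma}\label{lem:tate}
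Let $p$ be a prime.
\begin{enumerate}
\item Let a finite group $\Gamma$ act on an $A$-module $M$. If $p$ does not divide $|\Gamma|$, or if
$\hgt_p(A)\le1$, then $p$ acts invertibly on the Tate construction $M^{t\Gamma}$.
\item If $p$ is not a unit in $\pi_0A$, then $A^{tC_p}\ne0$.
\item If $\hgt_p(A)\ge2$, then $p$ is not a unit in $\pi_0A^{tC_p}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:orth}
Let $\C$ be semiadditive, let $G$ be linear, and let $H$ be $i$-homogeneous with $i\ge2$. Then
$\map(G,H)=0$ if $i!$ is a unit in $\pi_0A$. A prime $p$ acts invertibly on $\map(G,H)$ if $p>i$ or
$\hgt_p(A)\le1$.
\end{lemma}

\begin{proof}
Write $H=(L\Delta)_{h\Sigma_i}$. By~\eqref{eq:adj2},
$\map(G,(L\Delta)^{h\Sigma_i})\simeq\map(cr_iG,L)^{h\Sigma_i}=0$. The norm sequence therefore gives
$\map(G,H)\simeq\Sigma^{-1}\map(G,(L\Delta)^{t\Sigma_i})$. The Tate construction vanishes if $i!$ is a
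unit, and Lemma~\ref{lem:tate}(1) gives the rest.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{th:main} and~\ref{th:stable} for $d=\infty$]
Replace $F$ by $P_\bullet F$. Then $F$ has the listed sections and is the limit of its own tower. We must
show that $o_m(F)=0$ for each $m$.

Suppose first that $1$ is on the list. Let $g$ be the greatest common divisor of the indices of the
subgroups of $\Sigma_m$ on which $o_m(F)$ vanishes. The trivial group is one of them, by
Proposition~\ref{prop:young}. Suppose that all powers of a prime $p$ are on the list, and write
$m=\sum a_kp^k$ in base $p$. Then $o_m(F)$ vanishes on $\prod_k(\Sigma_{p^k})^{a_k}$. This subgroup has
index prime to $p$, by Legendre's formula, so $p$ does not divide $g$.

In Theorem~\ref{th:main} it follows that $g$ is a unit in $\pi_0A$, and Lemma~\ref{lem:transfer} gives
$o_m(F)=0$.

In Theorem~\ref{th:stable} it follows that $\hgt_p(A)\le1$ for each prime factor $p$ of $g$. Since
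$R_mF\simeq\lim_nR_mP_nF$, the module $W_m(F)$ is a limit of finite extensions of the modules
$\map(\partial_mF,\Sigma(D_nF)_{\bn})$ with $n>m$. In each of these some $n_j\ge2$.
Lemma~\ref{lem:orth}, applied in the variable $X_j$, shows that $g$ acts invertibly on each of them, and
hence on $W_m(F)$. Again $o_m(F)=0$.

Finally, if $1$ is not on the list, then $\C$ is semiadditive and $A$ is rational. The same description of
$W_m(F)$ and Lemma~\ref{lem:orth} then give $W_m(F)=0$.
\end{proof}

\section{Functors of Finite Degree}\label{sec:finite}

For finite $d$, the argument above would use all the prime powers up to $d-1$. To reach the exact bounds we
reduce to functors with two layers, whose $k$-invariant can be examined one summand at a time.

\begin{lemma}\label{lem:two}
Fix a set of orders. Suppose that some functor of degree at most $d<\infty$ has sections of these orders
and has a tower that does not split. Then there is such a functor which is reduced and has exactly two
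nonzero layers.
\end{lemma}

\begin{proof}
Choose such an $F$ with as few nonzero layers as possible. It is reduced, since $F(*)$ splits off. Let
$m<n$ be the degrees of its lowest and highest layers, and suppose that $D_jF\ne0$ for some $m<j<n$. By
Lemma~\ref{lem:basic}(4) and minimality, $R_mF$ and $P_{n-1}F$ are the sums of their layers. The resulting
composite
$$D_jF\to R_mF\to F\to P_{n-1}F\to D_jF$$
is an equivalence, as one sees by applying $D_j$. So $F\simeq D_jF\oplus F'$. The retract $F'$ has the
required sections and fewer layers, so it splits. Then $F$ splits, a contradiction.
\end{proof}

Let $F$ now have exactly two layers, in degrees $1\le m<n\le d$, and put $H=D_nF=R_mF$. Then $cr_mH$ is the
sum of the $H_{\bn}$ with all $n_j>0$, and $\Sigma_m$ permutes these summands. Let $\Gamma_{\bn}$ be the
stabilizer of $\bn$. The class $o_m(F)$ vanishes if and only if all of its components
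$$o_{\bn}\in\pi_0W_{\bn}^{h\Gamma_{\bn}},\qquad W_{\bn}=\map(\partial_mF,\Sigma H_{\bn}),$$
vanish.

\begin{lemma}\label{lem:component}
Suppose that $F$ has an $r$-section. Let $T\subset[m]$ have $r$ elements, with $n_j\ge2$ for some $j\in T$.
Then $o_{\bn}$ restricts to zero on the stabilizer of $T$ in $\Gamma_{\bn}$.
\end{lemma}

\begin{proof}
We work equivariantly for this stabilizer. There is a cofiber sequence
$$\Lambda_Tcr_mF\longrightarrow\partial_mF\longrightarrow\Sigma\Lambda_Tcr_mH.$$
By Lemma~\ref{lem:partial} the first map factors through $cr_mF\to\partial_mF$, so its composite with
$o_{\bn}$ is null. Hence $o_{\bn}$ factors through a map $\Sigma\Lambda_Tcr_mH\to\Sigma H_{\bn}$.

Now $\Lambda_Tcr_mH$ is a sum of terms $H_{\bn'}$ with $n'_j=1$ for all $j\in T$. Such an $\bn'$ differs
from $\bn$ and has the same sum, so $n'_l>n_l$ for some $l$. By (F1) in the variable $X_l$, we have
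$\map(H_{\bn'},H_{\bn})=0$. The homotopy fixed points of $\map(\Lambda_Tcr_mH,H_{\bn})$ therefore vanish as
well.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{th:main} and~\ref{th:stable} for $d<\infty$]
By Lemma~\ref{lem:two} we may take $F$ as above, and we must show that each $o_{\bn}$ vanishes. Since
$n>m$, some integer $i\ge2$ occurs in $\bn$. Let $c\ge1$ be the number of its occurrences, so that
$ic\le d$.

If $1$ is not on the list, then $\C$ is semiadditive and $i!$ is a unit. In that case $W_{\bn}=0$ by
Lemma~\ref{lem:orth}.

Otherwise, let $r\le c$ be on the list, and let $T$ consist of $r$ of the positions at which $i$ occurs.
The stabilizer of $T$ has index $\binom cr$ in $\Gamma_{\bn}$, and $o_{\bn}$ vanishes on it by
Lemma~\ref{lem:component}. Let $g$ be the greatest common divisor of these indices. It divides
$\binom c1=c$. By Lemma~\ref{lem:transfer} it suffices to show that each prime factor $p$ of $g$ acts
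invertibly on $W_{\bn}$.

Let $q\ge p$ be the largest power of $p$ dividing $c$. Then $\binom cq$ is prime to $p$, so $q$ is not on
the list, although $iq\le d$. In Theorem~\ref{th:main} we have $2q\le d$, and so $p$ must be a unit. In
Theorem~\ref{th:stable}, either $\hgt_p(A)\le1$ or $pq>d$, and the second alternative gives $p>i$. In both
cases Lemma~\ref{lem:orth} applies in a variable $X_j$ with $n_j=i$.
\end{proof}

\section{Towers That Do Not Split}\label{sec:examples}

For each $q$ we want a $k$-invariant in degree $q$ which is invisible on all proper Young subgroups. Let
$O$ be the $\Sigma_q$-set of nonempty proper subsets of $[q]$, and let $j:J\to S$ be the fiber of the
diagonal $S\to\prod_OS$. For $0<a<q$ the group $\Sigma_a\times\Sigma_{q-a}$ fixes a point of $O$. So the
diagonal is split injective, and $j$ is null, equivariantly for this group. On the other hand, $j$ is
essential in the following strong sense.

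\begin{lemma}\label{lem:J}
Let $N$ be a spectrum with trivial $\Sigma_q$-action, let $u\in\pi_0N$, and suppose that $uj:J\to N$ is
equivariantly null. If $q=1$, then $u=0$. If $q>1$ is a power of $p$, then $u\in p\,\pi_0N$.
\end{lemma}

\begin{proof}
The map $u$ extends equivariantly over $\prod_OS$. So there is an invariant homomorphism
$\mathbb Z^O\to\pi_0N$ sending $(1,\dots,1)$ to $u$. If $u_a$ is its value on the basis elements indexed by
subsets of size $a$, then $u=\sum_{0<a<q}\binom qa u_a$.
\end{proof}

Let $\delta:L\to K$ be a map of symmetric functors of $q$ variables. Assume that $L$ is multilinear, that
$K$ is reduced in each variable, and that $K\Delta$ is homogeneous of some degree $e>q$. The map
$j\wedge\delta$ induces
$$\theta:\ G=(J\wedge L\Delta)_{h\Sigma_q}\longrightarrow H=(K\Delta)_{h\Sigma_q}.$$
Put $F_\delta=\fib(\theta)$. Its layers are $D_qF_\delta=G$ and $D_eF_\delta=\Sigma^{-1}H$. If its tower
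splits, then $F_\delta\to G$ has a section, and so $\theta$ is null. The same implication holds after
evaluation at any one object.

\begin{proposition}\label{prop:Fdelta}
The functor $F_\delta$ has an $r$-section for every $r\ne q$.
\end{proposition}

\begin{proof}
The map $\theta$ factors through the map $G\to(L\Delta)_{h\Sigma_q}$ induced by $j$. The second cross
effect of the latter is the sum, over $0<a<q$, of the maps
$$\big(j\wedge L(X^a,Y^{q-a})\big)_{h(\Sigma_a\times\Sigma_{q-a})},$$
and each of these is null. Thus $cr_2\theta$ is null, and
$$F_\delta(X\vee Y)\simeq F_\delta(X)\oplus cr_2G(X,Y)\oplus\Sigma^{-1}cr_2H(X,Y)\oplus F_\delta(Y).$$
As functors of $X$, the last three summands are sums of homogeneous functors by~\eqref{eq:expand}. Also
$o_r(F_\delta)=0$ for $r\ne q$, because either $\partial_rF_\delta$ or $R_rF_\delta$ vanishes. Hence
$o_r(F_\delta^\sharp)=0$, and Lemma~\ref{lem:basic}(2) applies.
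\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{th:main}]
For finite pointed sets $X_1,\dots,X_q$, put $Z=X_1\wedge\dots\wedge X_q$. Let
$\delta:A\wedge Z\to A\wedge Z\wedge Z$ be induced by the diagonal. Then $F_\delta$ has degree $2q$, and
$\theta(S^0)$ is the map $(A\wedge J)_{h\Sigma_q}\to A_{h\Sigma_q}$ induced by $j$. Suppose that it is
null. Composing with $A_{h\Sigma_q}\to A$, we find that $J\to S\to A$ is equivariantly null. By
Lemma~\ref{lem:J}, either $q=1$ and $A=0$, or $q>1$ and $p$ is a unit. Both are excluded.
\end{proof}

\begin{example}
Take $q=2$ and $A=H\mathbb F_2$. Then $O$ is a free orbit, so $F_\delta(S^0)\simeq\Sigma^{-1}A$ has
one-dimensional homotopy. The layer $D_4F_\delta(S^0)\simeq\Sigma^{-1}A\wedge(B\Sigma_2)_+$ has
infinite-dimensional homotopy. So this functor of degree $4$ satisfies the hypothesis of
\cite[Theorem 3.1]{MM} at $X=S^0$, with natural sections, while $F_\delta(S^0)$ is not even abstractly the
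product of its layers.
\end{example}

\begin{proposition}\label{prop:endo}
Suppose that $q=1$ and $p$ is not a unit in $\pi_0A$, or that $q>1$ is a power of $p$ and $\hgt_p(A)\ge2$.
Then there is an endofunctor of $\M_A$ of degree $pq$ which has an $r$-section for every $r\ne q$, and
whose tower does not split.
\end{proposition}

\begin{proof}
Form all smash products of modules over $A$, and put $Z=X_1\wedge\dots\wedge X_q$. Let $\delta$ be the
boundary map in the norm sequence
$$(Z^{\wedge p})^{hC_p}\longrightarrow L=(Z^{\wedge p})^{tC_p}\stackrel{\delta}{\longrightarrow}
K=\Sigma(Z^{\wedge p})_{hC_p}.$$
As a functor of $Z$, the middle term is reduced and has degree at most $p$. Its second cross effect is the
Tate construction on an induced module, and so vanishes. It is therefore linear in $Z$ (compare
\cite[Proposition III.1.1]{NS}), and $L$ is multilinear. The functor $K\Delta$ is homogeneous of degree
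$pq$. By Proposition~\ref{prop:Fdelta}, it remains to show that $\theta$ is not null.

Under~\eqref{eq:adj1}, $\theta$ corresponds to $j\wedge\delta$ followed by the unit $\eta:K\to cr_qH$. We
claim that $\eta$ is equivariantly split injective. For $X=X_1\vee\dots\vee X_q$, the projections
$X\to X_i$ give a map
$$K(X,\dots,X)\longrightarrow\bigoplus_{\sigma\in\Sigma_q}K(X_{\sigma1},\dots,X_{\sigma q}).$$
It is equivariant both for permutations of the arguments of $K$ and for permutations of the $X_i$. The
first action is free and transitive on the summands, so its homotopy orbits give a symmetric map
$H(X)\to K(X_1,\dots,X_q)$. Since $K$ is reduced in each variable, the composite with $\eta$ meets only the
summand $\sigma=1$ and is an equivalence. This proves the claim.

Suppose now that $\theta$ is null. By the claim, $j\wedge\delta$ is equivariantly null. By~\eqref{eq:adj2}
in the variable $X_1$, we have $\map(J\wedge L,(Z^{\wedge p})^{hC_p})=0$. Hence $j\wedge L:J\wedge L\to L$
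is equivariantly null. At $X_1=\dots=X_q=A$ the value of $L$ is $A^{tC_p}$, with trivial
$\Sigma_q$-action. Lemma~\ref{lem:J} shows that the unit of $\pi_0A^{tC_p}$ is zero if $q=1$, and is
divisible by $p$ if $q>1$. This contradicts Lemma~\ref{lem:tate}.
\end{proof}

\begin{remark}
Naturality of the sections cannot be dropped, even over $\mathbb Q$. Let $V_X$ be the reduced rational
vector space on a finite pointed set $X$, and let $F(X)$ be the cofiber of the injection
$$\mathrm{Sym}^2V_X\to V_X^{\otimes3},\qquad xy\mapsto x\otimes x\otimes y+y\otimes y\otimes x
\quad(x,y\in X).$$
Then $F(X)$ is concentrated in degree $0$, while $D_2F(X)=\Sigma\,\mathrm{Sym}^2V_X$ lies in degree $1$. So
the tower does not split at any $X\ne*$. The differential $\nabla F(X;Y)$ is the cofiber of the injection
$x\otimes y\mapsto y\otimes y\otimes x$ of $V_X\otimes V_Y$ into the part of $V_{X\vee Y}^{\otimes3}$
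linear in $X$. Thus $\rho_1$ is a surjection of vector spaces, and it has a section for each individual $X$
and $Y$.
\end{remark}

\section{The Annihilator of a $k$-Invariant}\label{sec:ann}

Here we construct the functor promised in Theorem~\ref{th:ann}. The idea is to adjoin sections freely, by
recording the order in which they are applied.

Fix $r$ and $m$. Let $\Pos$ be the set of sequences $w=(U_1,\dots,U_k)$, $k\ge0$, of disjoint nonempty
subsets of $[m]$, each with at most $r$ elements. Write $|w|$ for their union. For $U\subset|w|$, let
$w|_U$ be obtained by intersecting each term with $U$ and deleting the empty terms. We order $\Pos$ by
declaring $v\le w$ if $|v|\subset|w|$ and $v=w|_{|v|}$. The empty sequence is the least element. The
maximal elements form the $\Sigma_m$-set $\Pos_{\max}$ of sequences with $|w|=[m]$, whose stabilizers are
the Young subgroups appearing in $I_r(m)$. For $r=1$ this is the familiar poset of injective words, and the
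prefixing used below is multiplication in the free left regular band (see~\cite{Br}).

For arrows of $A$-modules $Z_i=(Z_i^0\to Z_i^1)$, define
$$B(Z_1,\dots,Z_m)=\colim_{w\in\Pos}\ Z_1^{w(1)}\wedge_A\dots\wedge_AZ_m^{w(m)},$$
where $w(i)=1$ if $i\in|w|$ and $w(i)=0$ otherwise. This functor is symmetric and preserves colimits in
each variable. An arrow $Z$ maps naturally to the identity arrow $\bar Z=(Z^1\to Z^1)$. For $T\subset[m]$,
let $B^T$ be obtained from $B$ by replacing $Z_i$ with $\bar Z_i$ for $i\in T$.

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item $B^{[m]}\simeq\bigwedge_iZ_i^1$. If all the $Z_i^0$ vanish, then $B\to B^{[m]}$ is the fold map
$(\Pos_{\max})_+\wedge\bigwedge_iZ_i^1\to\bigwedge_iZ_i^1$.
\item If $T$ has at most $r$ elements, then $B\to B^T$ has a natural section which is equivariant for the
stabilizer of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The diagram defining $B^{[m]}$ is constant, and $\Pos$ is contractible. If all the $Z_i^0$ vanish, the
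diagram defining $B$ is left Kan extended from the discrete subposet $\Pos_{\max}$.

2. We may assume $T\ne\emptyset$. Let $\Pos'\subset\Pos$ consist of the $w$ with $|w|\cap T=\emptyset$. The
deletion map $\epsilon(w)=w|_{|w|\setminus T}$ is right adjoint to the inclusion of $\Pos'$, and so it is
cofinal. The diagram defining $B^T$ is pulled back along $\epsilon$ from a diagram $E$ on $\Pos'$. Hence
$B^T\simeq\colim E$.

Prefixing the term $T$ defines an order preserving map $\lambda:\Pos'\to\Pos$ with
$\epsilon\lambda=\mathrm{id}$. The pullback along $\lambda$ of the diagram defining $B$ is $E$. So
$\lambda$ induces a section $\colim E\to B$. Both $\epsilon$ and $\lambda$ are equivariant for the
stabilizer of $T$.
\end{proof}

For a finite pointed set $X$, let $Q(X)$ be the fiber of the diagonal $A\wedge X\to A\wedge X\wedge X$, and
let $Z(X)$ be the arrow $Q(X)\to A\wedge X$. There is a fiber sequence of arrows
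$$(\Sigma^{-1}A\wedge X\wedge X\to0)\longrightarrow Z(X)\longrightarrow\bar Z(X).$$
Thus $Z$ is reduced of degree $2$, its linearization is $\bar Z$, and $cr_2Z$ is bilinear. Note also that
$Q(S^0)=0$. Our functor is
$$F(X)=B\big(Z(X),\dots,Z(X)\big)_{h\Sigma_m}.$$
Using the fiber sequence in each argument of $B$, we see that $F$ has degree at most $2m$.

\begin{proof}[End of the proof of Theorem~\ref{th:ann}]
We first compute $\rho_s$ for an arbitrary $s\ge1$. Put $X_0=Y$. Then
$$Z(X_1\vee\dots\vee X_s\vee Y)\simeq\bigoplus_tZ_t,$$
where $t$ runs over the subsets of $\{0,\dots,s\}$ with one or two elements. Here $Z_{\{i\}}=Z(X_i)$ and
$Z_{\{i,i'\}}=cr_2Z(X_i,X_{i'})$. It follows that
$$F(X_1\vee\dots\vee X_s\vee Y)\simeq\Big(\bigoplus_fB_f\Big)_{h\Sigma_m},\qquad
B_f=B(Z_{f(1)},\dots,Z_{f(m)}),$$
where $f$ runs over the functions from $[m]$ to the set of such $t$. The group $\Sigma_m\times\Sigma_s$
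permutes the summands.

Consider an index $i\in[s]$. If it lies in no $f(k)$, then $B_f$ is constant in $X_i$. If it lies in $f(k)$
for two or more $k$, then (F2) applies in the variable $X_i$. In both cases $\Lambda_{[s]}B_f=0$. Suppose
instead that every $i\in[s]$ lies in $f(k)$ for exactly one $k$. Since $cr_2Z$ is already bilinear, the map
$B_f\to\Lambda_{[s]}B_f$ is then $B\to B^T$ evaluated at $(Z_{f(1)},\dots,Z_{f(m)})$, where
$$T=\{\,k: f(k)=\{i\}\text{ for some }i\in[s]\,\}.$$
This set has at most $s$ elements, and it is preserved by the stabilizer of $f$ in
$\Sigma_m\times\Sigma_s$.

Let $s\le r$. By Lemma~\ref{lem:B}(2), each map $B_f\to\Lambda_{[s]}B_f$ has a section which is equivariant
for the stabilizer of $f$. Choose one for a representative of each orbit, induce up to
$\Sigma_m\times\Sigma_s$, and take homotopy orbits under $\Sigma_m$. The result is an $s$-section of $F$.

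Now take $s=m$ and $Y=*$. The only $f$ with $\Lambda_{[m]}B_f\ne0$ are bijections onto
$\{\{1\},\dots,\{m\}\}$, and these bijections form one free $\Sigma_m$-orbit. So $cr_mF\to\partial_mF$
factors equivariantly through
$$B\big(Z(X_1),\dots,Z(X_m)\big)\longrightarrow B^{[m]}\big(Z(X_1),\dots,Z(X_m)\big)\simeq\partial_mF.$$
At $X_1=\dots=X_m=S^0$ this is the fold map $A\wedge(\Pos_{\max})_+\to A$, by Lemma~\ref{lem:B}(1).

Suppose that $c\in A^0(B\Sigma_m)$ annihilates $o_m(F)$. Then multiplication by $c$ on $\partial_mF$ lifts
equivariantly to $cr_mF$. Evaluating at $S^0$, we find that $c$ lies in the image of
$$\pi_0\big(A\wedge(\Pos_{\max})_+\big)^{h\Sigma_m}\longrightarrow\pi_0A^{h\Sigma_m}.$$
This map is the sum, over the orbits of $\Pos_{\max}$, of the transfers from the stabilizers. Its image is
$I_r(m)$. The opposite inclusion was proved in Section~\ref{sec:split}.
\end{proof}

\section{Triples and Their Towers}\label{sec:triples}

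A triple structure does not make any of the sections redundant.

\begin{proof}[Proof of optimality in Theorem~\ref{th:stable}]
Let $F$ be the functor of Proposition~\ref{prop:endo}, choosing $p\le d$ if $q=1$. Consider the
$\infty$-category whose objects are pairs of $A$-modules $X_0,X_1$ equipped with a map $F(X_0)\to X_1$. The
functor sending such an object to $X_0\oplus X_1$ has the left adjoint $X\mapsto(X,\,X\oplus F(X))$. The
resulting triple is $X\mapsto X\oplus X\oplus F(X)$. It has degree $pq\le d$ and has an $r$-section for
every $r\ne q$. Its tower does not split, since $o_q(F)\ne0$.
\end{proof}

In~\cite[Section 8]{MM}, a splitting of a triple on spectra is used to compare it with the triple of its
induced operad. We close the discussion by showing that no splitting need be multiplicative. For triples,
then, coming from an operad is strictly stronger than the condition of Theorem~\ref{th:stable}.

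\begin{proposition}
There is a triple $T$ on spectra which is a finite sum of homogeneous functors, but which is not equivalent
to the triple of any operad, even by an equivalence preserving the multiplication only up to homotopy.
\end{proposition}

\begin{proof}
Put $H(X)=\Sigma(X^{\wedge p})_{hC_p}$. Let $\delta:X\to H(X)$ be the Tate diagonal
\cite[Section III.1]{NS} followed by the boundary map. The proof of Lemma~\ref{lem:orth} identifies natural
maps $X\to H(X)$ with natural maps $X\to(X^{\wedge p})^{tC_p}$. The Tate diagonal at $X=S$ is the unit of
the nonzero ring $S^{tC_p}$, so $\delta$ is not null.

Consider the $\infty$-category of spectra $X_0,X_1,X_2$ equipped with maps
$$a:X_0\to X_1,\qquad b:X_1\to X_2,\qquad c:H(X_0)\to X_2$$
and a homotopy $ba\simeq c\delta$. The functor $U=X_0\oplus X_1\oplus X_2$ has the left adjoint
$X\mapsto(X,\ X\oplus X,\ X\oplus X\oplus H(X))$. So its triple is $T(X)=X^{\oplus5}\oplus H(X)$.

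By adjunction, the group $[\mathrm{Id},T]$ of homotopy classes of natural maps is the ring of natural
endomorphisms of $U$, with product determined by the multiplication of $T$. The kernel
$N\cong[\mathrm{Id},H]$ of $[\mathrm{Id},T]\to[\mathrm{Id},D_1T]$ consists of the operations
$$U\to X_0\stackrel{\phi}{\to}H(X_0)\stackrel{c}{\to}X_2\to U,\qquad \phi\in[\mathrm{Id},H].$$
Regard $a$ and $b$ as endomorphisms of $U$. Then $ba$ is the nonzero element of $N$ given by $\phi=\delta$.
Since the elements of $N$ go from $X_0$ to $X_2$, we have $(b+\nu')(a+\nu)=ba$ for all $\nu,\nu'\in N$.

If $T$ were the triple of an operad, the maps factoring through its arity one summand would form a subring
complementary to $N$. This subring would contain some $a+\nu$ and some $b+\nu'$. It would then contain
their product, which is a nonzero element of $N$.
\end{proof}

\section{Height and the Tate Construction}\label{sec:tate}

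It remains to prove Lemma~\ref{lem:tate}. We use three known theorems.

\begin{enumerate}
\item[(i)] A $p$-local ring spectrum which is $K(n)$-acyclic for all $0\le n\le\infty$ is zero. This is a
consequence of the nilpotence theorem~\cite[Theorem 3]{HS}.
\item[(ii)] For a finite group $\Gamma$ and $n\ge1$, the spectrum $(L_{T(n)}S)^{t\Gamma}$ is
$T(n)$-acyclic~\cite[Theorem 1.5]{Ku}. The same then holds for $N^{t\Gamma}$, for any $T(n)$-local spectrum
$N$ with $\Gamma$-action, since it is a module over $(L_{T(n)}S)^{t\Gamma}$.
\item[(iii)] A nonzero $T(n)$-local $E_\infty$-ring admits an $E_\infty$-map to a Lubin--Tate theory of
height $n$ over an algebraically closed field~\cite[Theorem D]{BSY}.
\end{enumerate}

Parts 2 and 3 of the lemma are variants of the converse to blueshift in~\cite[Section 9]{BSY}.

\begin{proof}[Proof of Lemma~\ref{lem:tate}]
Let $V$ be a finite $p$-torsion spectrum, with dual $DV$, such that $A\wedge V$ is $K(n)$-acyclic for all
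$n$. Applying (i) to the ring spectrum $A\wedge V\wedge DV$ shows that $A\wedge V=0$. Taking $V=S/p$, we
see that $\hgt_p(A)=0$ implies that $p$ is a unit.

1. We must show that $(M/p)^{t\Gamma}=M^{t\Gamma}/p$ vanishes. If $p$ does not divide $|\Gamma|$, then
$|\Gamma|$ acts invertibly on $M/p$, and the norm is an equivalence.

Suppose that $\hgt_p(A)\le1$. Take $V$ to be the cofiber of a $v_1$-self map of $S/p$, and let $T(1)$ be the
telescope of that map. Then $A\wedge V=0$, so $A\wedge S/p\simeq A\wedge T(1)$. For an $A$-module $N$ and a
$T(1)$-acyclic spectrum $Y$ we obtain
$$\map_S(Y,N/p)\simeq\Sigma\map_A(A\wedge S/p\wedge Y,\,N)=0.$$
Thus $N/p$ is $T(1)$-local. This applies to $N=M$ and to $N=M^{t\Gamma}$. By (ii), the $T(1)$-local
spectrum $(M/p)^{t\Gamma}$ is also $T(1)$-acyclic, and so it is zero.

2 and 3. Choose $n$ with $K(n)_*A\ne0$, where $n\ge1$ for part 2 and $n\ge2$ for part 3. It suffices to
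find a ring map $A\to E$ such that the conclusion holds for $E$.

If $n=\infty$, take $E=H\mathbb F_p\wedge A$. This is a nonzero $H\mathbb F_p$-algebra, so $E^{tC_p}$ has
$H\mathbb F_p^{tC_p}$ as a retract. Hence $\pi_0E^{tC_p}$ is a nonzero ring in which $p=0$.

If $n<\infty$, then $L_{T(n)}A\ne0$, and (iii) gives a map to a Lubin--Tate theory $E$. Here
$$\pi_0E^{tC_p}=E_0[[x]][x^{-1}]\big/\big([p](x)\big).$$
Let $R=E_0$ for part 2 and $R=E_0/p$ for part 3. In both cases $R$ is a complete local domain, and we must
show that $x$ is not nilpotent in $R[[x]]/([p](x))$. By Weierstrass preparation this ring is $R[x]/(f)$,
where $f$ is a monic polynomial of degree $p^n$ and a unit multiple of $[p](x)$. If $x$ were nilpotent,
then $f=x^{p^n}$, and so $x^{p^n}$ would divide $[p](x)$ over $R$. But the coefficient of $x$ in $[p](x)$
is $p$, which is nonzero in $E_0$. For $n\ge2$, the coefficient of $x^p$ modulo $p$ is a unit multiple of
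the deformation parameter $u_1$, which is nonzero in $E_0/p$. This is a contradiction in both cases.
\end{proof}

\end{document}
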